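\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\a{\alpha}
\def\d{\delta}
\def\la{\lambda}
\def\o{\omega}
\def\G{\Gamma}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\bA{\mathbb A}
\def\bG{\mathbb G}
\def\cO{\mathcal O}
\def\ten{\otimes}
\def\git{/\!\!/}
\def\Proj{\operatorname{Proj}}
\def\ord{\operatorname{ord}}
\def\Sym{\operatorname{Sym}}
\def\Hi{\mathit{Hilb}_{3,2}}
\def\Ch{\mathit{Chow}_{3,2}}
\def\Gr{\mathit{Gr}}
\def\M{\overline M}
\def\cM{\overline{\mathcal M}}
\def\Mps{\overline M_3^{ps}}
\def\Mcs{\overline M_3^{cs}}
\def\Mhs{\overline M_3^{hs}}
\def\cMcs{\overline{\mathcal M}_3^{cs}}
\def\bQ{\overline Q}

\begin{document}

\title[A short proof of the log MMP for $\M_3$]
{A short proof of the log minimal model program for stable curves of genus three}
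\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyeon and Lee identified the log canonical models of $\M_3$ with GIT quotients of bicanonical curves and of plane quartics, and classified the semistable bicanonical curves. We give a short proof of both theorems. A surface of degree four spanning $\P^5$ has its fourth symmetric power birational to the Grassmannian of $3$-planes. We use this to show that the Chow divisors of the expected stable curves define klt pairs, which implies stability. One resultant of binary quadrics handles the strictly semistable curves, and properness shows that all other cycles are unstable. The contractions then come directly from the quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

The program of Hassett and Keel \cite{Has} asks for modular descriptions of the log canonical models
\[
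\M_g(\a)=\Proj\bigoplus_{n\ge0}\G\bigl(\cM_g,\,n(K_{\cM_g}+\a\d)\bigr),
\qquad \a\in[0,1]\cap\Q,
\]
where $\d$ is the boundary of the moduli stack and $n$ is sufficiently divisible. The first model different from $\M_g$ occurs at $\a=9/11$. It is Schubert's space $\M_g^{ps}$ of pseudostable curves \cite{Sch,HH1}. Hyeon and Lee \cite{HL} found all the later models in genus three. We reprove their two main theorems.

Let $\Hi$ and $\Ch$ be the closures of the locus of smooth bicanonical curves of genus three in the Hilbert scheme and in the Chow variety of $\P^5$. Genus always means arithmetic genus. An \emph{elliptic bridge} is a union of two connected curves of genus one, possibly singular or reducible, that meet in two nodes.

\begin{thm}[Hyeon--Lee]\label{T:1}\
\begin{enumerate}
\item The model $\M_3(7/10)$ is isomorphic to $\Mcs:=\Ch\git SL(6)$. It is the target of a small contraction $\Psi$ of $\Mps$ whose exceptional locus consists of the elliptic bridges.
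\item For $17/28<\a<7/10$, the model $\M_3(\a)$ is isomorphic to $\Mhs:=\Hi\git SL(6)$. The cycle map induces a morphism $\Psi^+:\Mhs\to\Mcs$, which is the flip of $\Psi$.
\item The model $\M_3(17/28)$ is isomorphic to $\bQ:=|\cO_{\P^2}(4)|\git SL(3)$. It is the target of a divisorial contraction $\Theta$ of $\Mhs$ whose exceptional locus is the hyperelliptic divisor.
\end{enumerate}
\end{thm}

The second theorem says which curves these quotients parametrize. Following \cite{HL}, call a connected reduced projective curve $C$ of genus three \emph{c-stable} if
\begin{enumerate}
\item[(i)] each singular point is a node, a cusp ($y^2=x^3$) or a tacnode ($y^2=x^4$);
\item[(ii)] $\o_C$ is ample;
\item[(iii)] no connected subcurve of genus one meets the rest of $C$ in just one point.
\end{enumerate}
A c-stable curve is \emph{h-stable} if it is not an elliptic bridge, and \emph{pseudostable} if it has no tacnode. As subschemes of $\P^5$, these curves are always embedded by $|\o_C^{\ten2}|$.

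\begin{thm}[Hyeon--Lee]\label{T:2}\
\begin{enumerate}
\item The semistable points of $\Hi$ are the h-stable curves. The stable points are those without a tacnode.
\item The semistable points of $\Ch$ are the c-stable curves. The stable points are those that have no tacnode and are not elliptic bridges. All strictly semistable points have the same image in $\Mcs$.
\end{enumerate}
\end{thm}

The spaces and maps are arranged as follows.
\[
\xymatrix{
\M_3\ar[r] & \Mps\ar[dr]_-{\Psi} & & \Mhs\ar[dl]^-{\Psi^+}\ar[dr]^-{\Theta} & \\
 & & \Mcs & & \bQ }
\]

The proof in \cite{HL} starts by destabilizing the curves that are not c-stable, for which it relies on the case analysis of Hassett and Hyeon \cite{HH2}. It then obtains semistability indirectly, by semistable replacement and Gr\"obner basis computations \cite{HHL}. We go in the opposite direction. The new step, Proposition~\ref{P:klt}, proves directly that all the expected curves are Chow stable, whether smooth, singular or reducible. After that, only one Chow form has to be computed, and no cycle has to be destabilized. Section~\ref{S:other} compares the proofs and lists the ideas we have borrowed.

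Besides standard facts on GIT and on divisor classes of $\cM_3$, we use four published results, each stated where it is needed. They are Schubert's construction of $\Mps$, a criterion for $\o_C$ to be globally generated, the closed orbit criterion of Luna and Kempf, and the classical GIT of plane quartics. No result of \cite{HL}, \cite{HH2} or \cite{HHL} is assumed.

The ground field $k$ is algebraically closed of characteristic zero.

\section{GIT of bicanonical curves}\label{S:GIT}

Let $V$ be the space of linear forms on $\P^5$. We view $\Gr=\Gr(2,V)$ as the eight-dimensional variety of $3$-planes in $\P^5$. Its canonical bundle is $\cO(-6)$. If $C\subset\P^5$ is a reduced curve of degree eight, the $3$-planes meeting $C$ form a reduced divisor $D_C\in|\cO_{\Gr}(8)|$. Its equation $f(\ell_1,\ell_2)$, with $\ell_i\in V$, is the Chow form of $C$. The variety $\Ch$ is polarized by its embedding in $|\cO_{\Gr}(8)|$.

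Write $\varpi:\Hi\to\Ch$ for the cycle map, and $\pi$ for the projection from any universal curve. Hilbert (semi)stability refers to $L_m=\det\pi_*\cO(m)$ for $m\gg0$.

\subsection{Equations of c-stable curves}

In the presence of (i) and (ii), condition (iii) is equivalent to
\begin{enumerate}
\item[(iii$'$)] no point disconnects $C$.
\end{enumerate}
Clearly (iii$'$) implies (iii). Conversely, suppose that $C=C'\cup C''$, where $C'\cap C''$ is supported at one point and so has length $l\le2$. Both subcurves are connected. Their genera satisfy $g'+g''=4-l\le3$. Ampleness gives $2g'-2+l>0$, so $g'\ge1$, and likewise $g''\ge1$. Hence one of them has genus one.

\begin{lemma}\label{L:eq}
The canonical ring of a c-stable curve $C$ has the form
\[
k[x,z,w,y]/(q_2-ty,\ y^2-q_4),
\]
where $x,z,w$ have degree one, $y$ has degree two, $t\in k$, and $q_i$ is a form of degree $i$ in $x,z,w$. The bundle $\o_C^{\ten2}$ is very ample, and one of the following holds.
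\begin{enumerate}
\item[(a)] $t\ne0$. Then $C$ is the plane quartic $q_2^2=t^2q_4$.
\item[(b)] $t=0$ and $q_2$ has rank three. Then $C$ is a double cover of a smooth conic, and we call it hyperelliptic.
\item[(c)] $t=0$ and, in suitable coordinates, $q_2=xz$ and $q_4(0,0,1)=1$.
\end{enumerate}
Case {\rm(c)} occurs exactly when $C$ is an elliptic bridge.
\end{lemma}

\begin{proof}
By \cite[Theorem~3.3]{CFHR}, the dualizing sheaf of a reduced Gorenstein curve of positive genus is globally generated if any two complementary subcurves meet in length at least two. This applies to $C$ by (iii$'$). Choose sections $x,z$ of $\o_C$ with no common zero. They define a finite flat map $C\to\P^1$, so the canonical ring $R$ is free over $k[x,z]$. Its Hilbert function is $1,3,6,10,14,\dots$, so a homogeneous basis has degrees $0,1,2,3$.

Duality for this map gives $\operatorname{Hom}_{k[x,z]}(R,k[x,z])\simeq R(3)$. Thus $R/(x,z)$ is Gorenstein with socle in degree three, and we may take the basis to be $1,w,y,wy$. Expressing $w^2$ and $y^2$ in this basis gives two relations. They generate all relations, because the ring they define is spanned over $k[x,z]$ by the same four elements. Completing the square in $y$ gives the stated form. Very ampleness follows since $\cO(2)$ is very ample on $\P(1,1,1,2)$.

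If $t=0$, then $C$ is a flat double cover of the conic $q_2=0$, which must therefore be reduced. Suppose this conic is $xz=0$. The preimage of each line is connected of genus one. By (iii$'$) there are two points over $(0:0:1)$, so $q_4(0,0,1)\ne0$ and both points are nodes. Hence $C$ is an elliptic bridge. In cases (a) and (b), complementary subcurves meet in length at least three, so $C$ is not an elliptic bridge.
\end{proof}

For $a,t\in k$, consider the curve
\[
C_{a,t}:\qquad xz=aw^2+ty,\qquad y^2=w^4
\]
in $\P(1,1,1,2)$. It is the union of the conics $xz=(a\pm t)w^2$, $y=\pm w^2$, which meet in two tacnodes. Its components form a cycle and its dualizing sheaf is $\cO(1)$, so it is c-stable. It has the automorphisms $(x,z)\mapsto(sx,s^{-1}z)$ for $s\in\bG_m$. The curve $C^*:=C_{0,0}$ is an elliptic bridge, and the other $C_{a,t}$ are h-stable.

Say that $C$ \emph{specializes} to $C_0$ if some flat family over $\bA^1$ has fibre $C_0$ over $0$ and all other fibres isomorphic to $C$.

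\begin{lemma}\label{L:spec}
Every h-stable curve with a tacnode specializes to some $C_{a,t}$ with $(a,t)\ne(0,0)$. Every $C_{a,t}$ and every c-stable elliptic bridge specializes to $C^*$.
\end{lemma}

\begin{proof}
Give $x,z,w$ the weights $0,2,1$. In case (a), put the tacnode at $(1:0:0)$ with tangent line $z=0$. The part of lowest weight of the quartic is then $(xz-aw^2)^2-t^2w^4$, up to a scalar, for some $a$ and some $t\neq0$. In case (b), take $q_2=xz-w^2$, with the tacnode over $(1:0:0)$. Then $q_4$ vanishes there to order four along the conic, so modulo $q_2$ we may take $q_4=w^4+(\text{higher weight})$. Scaling by the weights gives the limits $C_{a,t}$ and $C_{1,0}$ respectively.

Rescaling $x$ shows that $C_{sa,st}\simeq C_{a,t}$ for $s\ne0$, and $s=0$ gives $C^*$. For an elliptic bridge, use the family
\begin{equation}\label{E:bridge}
xz=0,\qquad y^2=q_4(sx,sz,w),
\end{equation}
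whose fibre at $s=0$ is $C^*$.
\end{proof}

Conditions (i) and (ii) are open in families. So is the constructible condition (iii$'$). Indeed, suppose that a section of a family over a discrete valuation ring disconnects the generic fibre. The resulting idempotent extends to the complement of the section, because the family is flat with reduced special fibre. So the section disconnects the special fibre too.

As in \cite{DM}, the bicanonically embedded c-stable curves therefore form a locally closed subscheme $U$ of the Hilbert scheme, and $\cMcs=[U/PGL(V)]$ is the stack of c-stable curves. The deformation space of a reduced curve with planar singularities is smooth over the product of the deformation spaces of its singularities. Hence $U$ is smooth, smooth curves are dense in it, and
\begin{equation}\label{E:codim}
\text{non-nodal curves and elliptic bridges have codimension $\ge2$ in $U$.}
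\end{equation}
In particular, $U$ is a dense open subset of $\Hi$.

\begin{lemma}\label{L:U}
The cycle map is an isomorphism from $U$ onto an open subset of $\Ch$, and $\varpi^{-1}(\varpi(U))=U$.
\end{lemma}

\begin{proof}
A point of $\Hi$ with the same cycle as $C\in U$ is a subscheme that contains $C$ and has the same Hilbert polynomial, so it equals $C$. As $\varpi$ is proper and surjective, $\varpi(U)$ is open and $U\to\varpi(U)$ is proper and bijective. It remains to see that it is unramified.

Let $v$ be a section of the normal bundle $N_C$ killed by $d\varpi$. Take a general point $p$ of a component of $C$ and a general $3$-plane $\Lambda$ through $p$. The divisor $D_C$ is smooth at $\Lambda$ with normal line $T_p\P^5/(T_pC+T_p\Lambda)$, and $v$ displaces it there by the class of $v(p)$. Thus $v(p)$ lies in a general hyperplane of $N_C|_p$. It follows that $v(p)=0$, and so $v=0$.
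\end{proof}

From now on we regard $U$ as an open subset of both $\Hi$ and $\Ch$.

\subsection{Stability via the singularities of the Chow divisor}

For a one-parameter subgroup $\rho$ of $SL(V)$ and a Chow form $f$, let $\ord_\rho f$ be the lowest exponent of $s$ in $f(\rho(s)\ell_1,\rho(s)\ell_2)$. By the Hilbert--Mumford criterion, $f$ is stable if and only if $\ord_\rho f<0$ for every nontrivial $\rho$. The next lemma is a case of a criterion of Y.~Lee \cite{Lee}. We include its proof.

\begin{lemma}\label{L:Lee}
If $(\Gr,\frac34D_C)$ is klt, then $C$ is Chow stable.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_6$ diagonalize a nontrivial $\rho$, with weights $r_1\le\dots\le r_6$ of sum zero. On the chart $\ell_i=e_i+\sum_{j\ge3}u_{ij}e_j$ of $\Gr$, let $v$ be the monomial valuation with $v(u_{ij})=r_j-r_i\ge0$. Its log discrepancy is the sum of these eight weights, which is $-6(r_1+r_2)$. The klt condition gives $v(D_C)<-8(r_1+r_2)$. Therefore $\ord_\rho f=8(r_1+r_2)+v(D_C)<0$.
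\end{proof}

\begin{prop}\label{P:klt}
If $C$ is h-stable and has no tacnode, then $(\Gr,\frac34D_C)$ is klt. In particular, $C$ is Chow stable.
\end{prop}

\begin{proof}
Let $S\subset\P^5$ be the surface $q_2=ty$ of Lemma~\ref{L:eq}. It has degree four. In case (a) it is the Veronese surface, and $C$ is a quartic in $S=\P^2$. In case (b) it is the cone $\P(1,1,4)$ over a rational normal quartic, and $C$ has weighted degree eight and misses the vertex. In both cases $4K_S+3C\sim0$, so there is a rational $4$-canonical form $\eta$ on $S$ with divisor $-3C$.

The pair $(S,\frac34C)$ is klt, since the vertex is a quotient singularity and nodes and cusps have log canonical thresholds $1$ and $\frac56$. Taking products of a log resolution shows that $(S^4,\frac34\sum pr_i^*C)$ is klt as well. We shall transfer this to $\Gr$.

\emph{Step 1: descending the form.}
Let $\Gr^\circ$ be the open set of $3$-planes $\Lambda$ that meet $S$ transversally, in four smooth points. Ordering these points gives an \'etale $\mathfrak S_4$-cover $Y\to\Gr^\circ$.

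The four points always span $\Lambda$. Indeed, the homogeneous coordinate ring of $S$ is a Veronese subring of a graded polynomial ring, so it is Cohen--Macaulay. Its quotient by the two equations of $\Lambda$ is then the homogeneous coordinate ring of the four points. This quotient has dimension four in degree one.

Hence $Y\to S^4$ is injective. Both sides are normal of pure dimension eight, so this map is an open immersion by Zariski's main theorem. The $4$-canonical form $\eta\boxtimes\eta\boxtimes\eta\boxtimes\eta$ is $\mathfrak S_4$-invariant. It therefore descends to a rational $4$-canonical form $\theta$ on $\Gr$.

\emph{Step 2: the divisor of $\theta$.}
On $Y$, the pullback of $D_C$ equals $\sum pr_i^*C$, since both are reduced and they have the same support. So $\operatorname{div}\theta=-3D_C$ on $\Gr^\circ$.

A $3$-plane outside $\Gr^\circ$ contains either the vertex or a tangent line at a smooth point of $S$. The first condition has codimension two. The second defines an irreducible locus, the image of a Grassmann bundle over $\P(T_{S_{\rm reg}})$. Thus $\Gr\setminus\Gr^\circ$ contains at most one prime divisor, and $\operatorname{div}\theta+3D_C$ is a multiple of it. But
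\[
\deg(\operatorname{div}\theta+3D_C)=4\cdot(-6)+3\cdot8=0.
\]
Hence $\operatorname{div}\theta=-3D_C$ on all of $\Gr$.

\emph{Step 3: discrepancies.}
By Step 2, a divisorial valuation $v$ of $k(\Gr)$ has log discrepancy $1+\frac14\ord_v\theta$ with respect to $(\Gr,\frac34D_C)$. Let $v'$ be a divisorial valuation of the finite extension $k(S^4)$ lying over $v$, with ramification index $e$. The Hurwitz formula gives
\[
e\,\bigl(1+\tfrac14\ord_v\theta\bigr)=1+\tfrac14\ord_{v'}(\eta^{\boxtimes4}).
\]
The right side is a log discrepancy of $(S^4,\frac34\sum pr_i^*C)$, so it is positive.
\end{proof}

\subsection{Chow semistability}

We use the following form of the Hilbert--Mumford theorem.

\begin{thma}[{Luna \cite{Lun}, Kempf \cite[\S4]{Kem}}]
Let $f$ be a vector in a representation of a reductive group $G$, fixed by a reductive subgroup $G^*$. If $Gf$ is not closed, then there is a one-parameter subgroup $\rho$ commuting with $G^*$ such that $\lim_{s\to0}\rho(s)f$ exists and lies outside $Gf$.
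\end{thma}

\begin{prop}\label{P:star}
The curve $C^*$ is Chow semistable, and its orbit is closed in $\Ch^{ss}$.
\end{prop}

\begin{proof}
Consider the group generated by the automorphisms
\[
(x,z)\mapsto(sx,s^{-1}z),\qquad x\leftrightarrow z,\qquad y\mapsto-y
\]
of $C^*$, and let $G^*$ be its preimage in $SL(V)$. The identity component of $G^*$ is $\bG_m$, and the swap inverts it. So $G^*$ is reductive and its characters have finite order. In particular, $G^*$ fixes a power $f^N$ of the Chow form $f$ of $C^*$. It suffices to show that the orbit of $f^N$ is closed.

The summands of
\[
V=\langle x^2,z^2\rangle\oplus\langle xw,zw\rangle\oplus\langle w^2\rangle\oplus\langle y\rangle
\]
are pairwise non-isomorphic irreducible representations of $G^*$. A one-parameter subgroup $\rho$ commuting with $G^*$ thus acts on them by scalars, with weights satisfying $2r_1+2r_2+r_3+r_4=0$. Put $r=\min(r_3,r_4)$.

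The curve $C^*\subset\P^5$ is a union of four conics. On the conic $z=0$, $y=\pm w^2$, a linear form restricts to $c_1x^2+c_2xw+(c_3\pm c_4)w^2$, where $c_i$ has weight $r_i$. The Chow form of this conic is the resultant $[13]^2-[12][23]$ of two such binary quadrics, where the brackets are the minors of their coefficient matrix. The two conics with $x=0$ have the same weights. Therefore
\begin{align*}
\ord_\rho f&=4\min(2r_1+2r,\ r_1+2r_2+r)\\
&\le\tfrac43\bigl((2r_1+2r)+2(r_1+2r_2+r)\bigr)=-\tfrac83\,|r_3-r_4|.
\end{align*}
If $\ord_\rho f\ge0$, then $r_3=r_4$ and both entries of the minimum vanish, so $\rho$ fixes $f$. Thus the only limit of $f^N$ under a one-parameter subgroup commuting with $G^*$ is $f^N$ itself. By the theorem above, its orbit is closed.
\end{proof}

To see that no other cycles are semistable, we use the properness of Schubert's space.

\begin{thma}[{Schubert \cite{Sch}; see \cite[\S2]{HH1}}]
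Pseudostable curves of genus three form a Deligne--Mumford stack. Its coarse space $\Mps$ is the GIT quotient of the Chow variety of tricanonical curves. In particular, it is projective.
\end{thma}

\begin{proof}[Proof of Theorem~\ref{T:2}, part (2)]
By Lemma~\ref{L:spec}, every tacnodal curve and every elliptic bridge in $U$ has $C^*$ in its orbit closure. Semistability is open, so these curves are semistable by Proposition~\ref{P:star}. They have the same image in $\Mcs$ as $C^*$. They are not stable, since $C^*$ has infinite stabilizer. The other curves in $U$ are stable by Proposition~\ref{P:klt}. So $U\subset\Ch^{ss}$, and it remains to prove equality.

Pseudostable curves are c-stable, so the invariant map $U\to\Mcs$ induces a morphism
\[
\Psi:\Mps\longrightarrow\Mcs.
\]
It is dominant with projective source, hence surjective. Every fibre of $\Ch^{ss}\to\Mcs$ therefore meets $U$. The unique closed orbit in the fibre is then either a stable orbit in $U$ or, by Proposition~\ref{P:star}, the orbit of $C^*$. In both cases it lies in $U$. Every orbit in the fibre has this orbit in its closure, and $U$ is open and invariant. So the whole fibre lies in $U$.
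\end{proof}

\subsection{The polarizations}

The cycle-theoretic image of a c-stable curve $C$ under its canonical map is the plane quartic
\[
\phi(C)=\{q_2^2=t^2q_4\}.
\]
We need two classical facts about $SL(3)$ acting on plane quartics; see \cite[Chapter~4, \S2]{GIT} and \cite[Appendix~A]{Art}.
\begin{enumerate}
\item[(Q1)] A quartic with at worst nodes and cusps is stable.
\item[(Q2)] For $(a,t)\ne(0,0)$, the quartic $(xz-aw^2)^2=t^2w^4$ is semistable, and its orbit is closed in the semistable locus.
\end{enumerate}
The quartics in (Q2) are the $\phi(C_{a,t})$, and they include the double smooth conic. With Lemma~\ref{L:spec}, these facts show that $\phi(C)$ is semistable whenever $C$ is h-stable.

We identify $\Q$-line bundles on $\cMcs$ with $SL(V)$-linearized $\Q$-line bundles on $U$. Put $E_n=\pi_*\o^{\ten n}$, $\la_n=\det E_n$ and $\la=\la_1$. Let $\d$ be the divisor of singular curves. Mumford's formula \cite[Theorem~5.10]{Mum}
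\[
\la_n=\la+\tbinom n2\kappa,\qquad\kappa=12\la-\d,
\]
holds over the nodal curves, hence on $\cMcs$ by \eqref{E:codim}. Set
\[
A=10\la-\d,\qquad B=\tfrac{28}3\la-\d.
\]
The following computation is standard (compare \cite[\S5]{Mum}).

\begin{lemma}\label{L:pol}
The Chow polarizations of the canonical, bicanonical and tricanonical cycles pull back to $B$, $\frac43A$ and $\frac95(2A-B)$ on $\cMcs$. Moreover,
\begin{equation}\label{E:Lm}
L_m|_U=\tfrac{m-1}6\bigl((4m-9)A+9B\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the tautological subbundle on $\Gr(2,E_n)$. The Chow form of the $n$-canonical cycle is the determinant \cite{KnM} of the Koszul complex
\[
\det P\ten E_{2n}\longrightarrow P\ten E_{3n}\longrightarrow E_{4n}.
\]
It is a section of $\la_{4n}-2\la_{3n}+\la_{2n}-4n\det P=n^2\kappa-4n\det P$, and it has degree $8n$ in the coordinates on $E_n$. The linearization for the special linear group is obtained by twisting $E_n$ to have trivial determinant. So the polarization is
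\[
n^2\kappa-\frac{8n}{\operatorname{rank}E_n}\,\la_n.
\]
For $n=1,2,3$ the ranks are $3,6,10$, which gives the first assertion. The same twist gives $L_m|_U=\la_{2m}-\frac{m(8m-2)}6\la_2$, which is \eqref{E:Lm}.
\end{proof}

\subsection{Hilbert semistability}

By \eqref{E:Lm}, the Hilbert polarization perturbs the Chow polarization towards that of plane quartics. This determines the semistable locus.

\begin{proof}[Proof of Theorem~\ref{T:2}, part (1)]
Let $\mu^L(p,\rho)$ be the Hilbert--Mumford index, with the sign for which semistability means $\mu\ge0$. It is additive in $L$, and depends only on the action of $\rho$ on the fibre of $L$ over $p_0=\lim_{s\to0}\rho(s)p$. By \cite[Theorem~4]{KnM}, there are linearized line bundles $L',L''$ on $\Hi$ with
\[
L_m=\tbinom m2L_\infty+mL'+L'',\qquad L_\infty=\varpi^*\cO(1).
\]

Fix a maximal torus. For a very ample linearized $L$, the piecewise linear function $\mu^L(p,\cdot)$ on its cocharacters depends only on which weight coordinates of $p$ vanish. Every linearized line bundle is a difference of very ample ones. So there is one finite rational fan on whose cones the indices of $L_\infty,L',L''$ are linear for all $p$. Semistability for $L_\infty$ and for all $L_m$ can then be tested on the conjugates of its ray generators. On these subgroups the indices of $L'$ and $L''$ are bounded. Hence for $m\gg0$, uniformly in $p$ and in these $\rho$, the index $\mu^{L_m}$ has the sign of the integer $\mu^{L_\infty}$ whenever the latter is nonzero.

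By part (2) and Lemma~\ref{L:U}, it follows that $\Hi^{ss}\subset U$. It also follows that a point $p=[C]\in U$ need only be tested against those $\rho$ with $\mu^{L_\infty}(p,\rho)=0$. This vanishing holds if and only if $p_0$ is Chow semistable, that is, $p_0\in U$.

Such a $\rho$ gives a $\bG_m$-equivariant family of c-stable curves over $\bA^1$. Trivialize $E_1$ equivariantly over $\bA^1$. The canonical quartics of the family are then the translates of $\phi(C)$ by a one-parameter subgroup $\rho'$ of $PGL(3)$, together with their limit. By Lemma~\ref{L:pol},
\[
\mu^{L_m}(p,\rho)=\tfrac32(m-1)\,\mu(\phi(C),\rho').
\]
If $C$ is h-stable, the right side is nonnegative, so $C$ is Hilbert semistable. If $C$ is an elliptic bridge, take the $\rho$ given by \eqref{E:bridge}, whose limit is $C^*$. Up to a positive multiple, $\rho'$ acts on equations by the substitution $(x,z,w)\mapsto(sx,sz,s^{-2}w)$. This multiplies the equation $x^2z^2$ of $\phi(C)$ by $s^4$. So the index is negative and $C$ is unstable.

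An h-stable curve without a tacnode is Chow stable. It has finite stabilizer and its orbit is closed in $U$, so it is Hilbert stable. One with a tacnode specializes to an h-stable $C_{a,t}$, which has infinite stabilizer, so it is not Hilbert stable.
\end{proof}

\section{Identification of the log canonical models}

Let $U^h\subset U$ be the open set of h-stable curves. By Theorem~\ref{T:2}, the projective varieties $\Mcs$ and $\Mhs$ are good quotients of the smooth varieties $U$ and $U^h$, so they are normal. The invariant maps given by $\varpi$ and $\phi$ descend to
\[
\Psi^+:\Mhs\to\Mcs,\qquad\Theta:\Mhs\to\bQ.
\]
We use the same letter for a $\Q$-line bundle on a quotient and for its pullback. By Lemma~\ref{L:pol}, $A$ is ample on $\Mcs$ and $B$ is ample on $\bQ$.

Since $K_{\cM_3}=13\la-2\d$ \cite{HM}, the log canonical class is
\begin{equation}\label{E:K}
K_\a:=13\la-(2-\a)\d=\tfrac12(28\a-17)A+\tfrac32(7-10\a)B.
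\end{equation}

\subsection{The first divisorial contraction}

The passage from $\M_3$ to $\Mps$ contracts the divisor $\Delta_1$ of elliptic tails \cite{HH1}. We need only its effect on sections.

\begin{lemma}\label{L:ring}
For $\a\le9/11$ and sufficiently divisible $n\ge0$, there are identifications
\[
\G(\cM_3,nK_\a)=\G(U,nK_\a)^{SL(V)}=\G(U^h,nK_\a)^{SL(V)},
\]
compatible with multiplication.
\end{lemma}

\begin{proof}
The nodal c-stable curves form the stack $\cM_3\setminus\Delta_1$. By \eqref{E:codim}, it suffices to show that a section of $nK_\a$ on this stack has no pole along $\Delta_1$. Attach a general pencil of plane cubics, along a base point, to a fixed pointed curve of genus two. The resulting curves $R$ sweep out a dense subset of $\Delta_1$. They satisfy $\la\cdot R=1$, $\d\cdot R=11$ and $\d_1\cdot R=-1$ \cite[Chapter~3]{HM}. A pole of order $e>0$ would give a section of $nK_\a+e\d_1$ that is nonzero on a general $R$. This is impossible, since its degree on $R$ is $n(11\a-9)-e<0$.
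\end{proof}

\subsection{The small contraction}

\begin{proof}[Proof of Theorem~\ref{T:1}, part (1)]
The class $K_{7/10}=\frac{13}{10}A$ is ample on $\Mcs$. By Lemma~\ref{L:ring},
\[
\M_3(7/10)=\Proj\bigoplus_n\G(\Mcs,nK_{7/10})=\Mcs.
\]
Let $c\in\Mcs$ be the image of $C^*$. By Theorem~\ref{T:2}, $\Mcs\setminus\{c\}$ is the geometric quotient of the Chow stable locus. It is therefore the coarse space of the pseudostable curves that are not elliptic bridges, and $\Psi$ is an isomorphism over it. The fibre $\Psi^{-1}(c)$ is the locus of elliptic bridges, which has dimension four in the sixfold $\Mps$.
\end{proof}

\subsection{The flip}

\begin{proof}[Proof of Theorem~\ref{T:1}, part (2)]
On $\Mhs$ the classes $A$ and $B$ are semiample, being pulled back by $\Psi^+$ and $\Theta$. The positive combination \eqref{E:Lm} is ample. Any other positive combination is a small multiple of this one plus a semiample class, so it is ample too. By \eqref{E:K}, $K_\a$ is thus ample on $\Mhs$ for $17/28<\a<7/10$. Lemma~\ref{L:ring} gives $\M_3(\a)=\Mhs$ in this range.

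The Chow stable locus lies in $U^h$, so $\Psi^+$ is an isomorphism over $\Mcs\setminus\{c\}$. By Lemma~\ref{L:spec}, its fibre over $c$ consists of the images of the curves $C_{a,t}$ with $(a:t)\in\P^1$. Hence $\Psi^+$ is small, and we have just seen that $K_\a$ is $\Psi^+$-ample.

On $\Mps$ the class $2A-B$ is ample, by Schubert's theorem and Lemma~\ref{L:pol}, while $A$ is pulled back by $\Psi$. So $-B$ is $\Psi$-ample. By \eqref{E:K}, so is $-K_\a$ for $\a<7/10$. Thus $\Psi^+$ is the $K_\a$-flip of $\Psi$.
\end{proof}

\subsection{The second divisorial contraction}

\begin{proof}[Proof of Theorem~\ref{T:1}, part (3)]
The hyperelliptic curves form the closed invariant subset of $U^h$ on which $\Sym^2E_1\to E_2$ drops rank. Its image $h\subset\Mhs$ is closed. It is irreducible, being parametrized by an open set of binary octics. It has dimension five, since smooth hyperelliptic curves are stable. The map $\Theta$ sends $h$ to the class of the double conic.

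By Lemma~\ref{L:spec}, every point outside $h$ is represented by a plane quartic with at worst nodes and cusps, or by some $C_{a,t}$ with $t\neq0$. By (Q1) and (Q2), these quartics and the double conic have closed orbits among the semistable quartics. Distinct closed orbits have distinct images in $\bQ$. So $\Theta$ is injective on $\Mhs\setminus h$, and $\Theta^{-1}(\Theta(h))=h$.

Now $\Theta$ is proper and dominant, and $\bQ$ is normal. By Zariski's main theorem, $\Theta$ restricts to an isomorphism $\Mhs\setminus h\simeq\bQ\setminus\Theta(h)$, and $\Theta_*\cO=\cO$. Finally, $K_{17/28}=\frac{39}{28}B$, so Lemma~\ref{L:ring} gives
\[
\M_3(17/28)=\Proj\bigoplus_n\G(\Mhs,nB)=\Proj\bigoplus_n\G(\bQ,nB)=\bQ.\qedhere
\]
\end{proof}

\begin{remark}
The contractions are extremal. Both $\Mps$ and $\Mhs$ agree in codimension one with $\M_3\setminus\Delta_1$, whose rational class group is spanned by $\la$ and $\d$ \cite{AC}. The classes $A$ and $B$ are $\Q$-Cartier on both. So both are $\Q$-factorial of Picard number at most two, and equality holds because each admits a nontrivial birational contraction.
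\end{remark}

\begin{remark}
The remaining values of $\a$ follow at once. The determinant of $\Sym^2E_1\to E_2$ cuts out an effective divisor of class $\la_2-4\la=9\la-\d$, supported on the exceptional divisor $h$. We have
\[
K_\a=3(9\a-5)B+(17-28\a)(9\la-\d).
\]
Hence $\M_3(\a)=\bQ$ for $5/9<\a\le17/28$, and $\M_3(5/9)$ is a point.
\end{remark}

\section{Relation to other work}\label{S:other}

\subsection{The proofs of Hyeon--Lee and Hassett--Hyeon}

The only earlier proof of Theorems~\ref{T:1} and~\ref{T:2} in full that we know is that of \cite{HL}, with its input from \cite{HH2} and \cite{HHL}. The present proof dispenses with three parts of it.
\begin{enumerate}
\item The case analysis showing that Chow semistable curves are c-stable is replaced by the surjectivity of $\Psi$.
\item Mumford's stability theorem for smooth bicanonical curves, the replacement arguments, the list of tacnodal types and the Gr\"obner basis computations give way to Propositions~\ref{P:klt} and~\ref{P:star} and formula~\eqref{E:Lm}.
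\item The base point freeness theorem, Faber's nef cone, Moriwaki's inequality and the Picard group of the hyperelliptic locus are not needed, because $\Psi$ and $\Theta$ are constructed as maps of moduli spaces.
\end{enumerate}
The instability analysis of \cite{HH2} works in higher genus as well, whereas Proposition~\ref{P:klt} is special to genus three.

Several ideas are retained. The curves $C_{a,t}$ with $t\ne0$ are the cat-eyes and the ox of \cite{HL}, and $C^*$ is called the conjoined snowmen there. Their role as limits comes from that paper. The comparison of section rings in codimension one follows \cite{HH1,HL}. The comparison of Hilbert with Chow stability is a standard perturbation argument; compare \cite[\S3]{HH2}.

\subsection{Stability criteria}

Lemma~\ref{L:Lee} is due to Lee \cite{Lee}, after the plane curve case of Hacking \cite{Hac} and Kim--Lee \cite{KL}. What we add is the verification of its hypothesis through the symmetric power of $S$, which we have not seen elsewhere. Singularities of pairs on powers of a Fano variety also appear, for a different purpose, in Berman's Gibbs stability \cite{Ber}.

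Applying Kempf's theorem to a curve with a multiplicity-free symmetry group is the method of Morrison--Swinarski \cite{MS} and Alper--Fedorchuk--Smyth \cite{AFS}. Using a proper moduli space to exhaust a GIT quotient is a familiar device, notably in K-moduli. The $(2,4)$ presentation of genus three canonical rings is classical; see for instance \cite{Rei}.

\subsection{Moduli of pairs and intrinsic stability}

The surfaces $\P^2$ and $\P(1,1,4)$ occur in the compactifications of plane quartics by Hassett \cite{Has1} and Hacking \cite{Hac}, and the coefficient $\frac34$ is central to the latter. Wall crossing for the pairs $(S,cC)$ gives another construction of the spaces in our diagram \cite{ADL,ABB}, with the flip at $c=\frac34$. Tasin and Viviani \cite{TV} approach the first steps of the program in all genera through $\Theta$-stability. As far as we know, these approaches do not determine the semistable loci of $\Ch$ and $\Hi$. Proposition~\ref{P:klt} links the pairs to the Chow variety: $(\Gr,\frac34D_C)$ is crepant birational to the fourth symmetric power of $(S,\frac34C)$.

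\end{document}
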